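# A short proof of representation stability for spanning line configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pawlowski, Ramos and Rhoades proved that the homology of the space of $n$ lines spanning $\mathbb C^k$ is representation stable as $n\to\infty$, with either $k$ or $n-k$ fixed. We give a short proof from textbook facts. It uses no affine paving, no FI-module theory, and no earlier result about these spaces. It also gives the optimal range for the stabilization maps.

## 1. The theorem

Homology and cohomology have rational coefficients. For $1\le k\le n$, let
$$X_{n,k}=\{(\ell_1,\dots,\ell_n)\in(\mathbb P^{k-1})^n:\ \ell_1+\dots+\ell_n=\mathbb C^k\}.$$
The symmetric group $S_n$ permutes the lines. For other $k$, including $k=0$, the space is empty and its homology is zero.

Let $\mathbf 1_k\subset\mathbb C^k$ be the line of constant vectors, and embed $\mathbb C^k$ in $\mathbb C^{k+1}$ by appending a zero coordinate. We consider two sequences of spaces $X_n$ and maps $\sigma_n:X_n\to X_{n+1}$.

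* **Case 1.** Fix $k\ge1$. Put $X_n=X_{n,k}$ and $\sigma_n(\ell_1,\dots,\ell_n)=(\ell_1,\dots,\ell_n,\mathbf 1_k)$.
* **Case 2.** Fix $m\ge0$. Put $X_n=X_{n,n-m}$ and $\sigma_n(\ell_1,\dots,\ell_n)=(\ell_1,\dots,\ell_n,\mathbf 1_{n-m+1})$.

Write $S^\lambda$ for the irreducible representation indexed by $\lambda$. For a partition $\mu$, put $\mu[n]=(n-|\mu|,\mu_1,\mu_2,\dots)$. If this is not a partition, the multiplicity of $S^{\mu[n]}$ is taken to be zero.

**Theorem.** *Fix $d\ge0$ and put $s=\lceil d/2\rceil$. Let $V_n=H_d(X_n)$, let $f_n=(\sigma_n)_*:V_n\to V_{n+1}$, and set*
$$N=k+s\ \text{ in Case 1},\qquad N=m+s+1\ \text{ in Case 2}.$$
*Then $(V_n,f_n)$ is representation stable. Precisely, for all $n\ge N$:*

* (a) *$f_n$ is injective;*
* (b) *$f_n$ is $S_n$-equivariant;*
* (c) *the $S_{n+1}$-translates of $f_n(V_n)$ span $V_{n+1}$;*
* (d) *the transposition $(n+1,n+2)$ acts trivially on $f_{n+1}f_n(V_n)$.*

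*The sequence is also uniformly multiplicity stable:*

* (e) *for every $\mu$, the multiplicity of $S^{\mu[n]}$ in $V_n$ is independent of $n\ge\max(N,d)$.*

### Previous results

Without these ranges, this is the main result of Pawlowski, Ramos and Rhoades [PRR, Theorems 1.5 and 1.6]. We follow the arXiv version, which gives three arguments.

1. The first proves (e) from a tableau formula for the graded character of $H^*(X_{n,k})$ [HRS, PR]. It gives the ranges $n>\max(2s,k+s)$ in Case 1 and $n>2s+m+1$ in Case 2. See [Bo] for the passage from such ranges to ranges for the maps.
2. The second uses the Pawlowski–Rhoades presentation [PR]
$$H^*(X_{n,k})=\mathbb Q[x_1,\dots,x_n]/(x_1^k,\dots,x_n^k,e_{n-k+1},\dots,e_n).$$
3. The third assumes the least. It uses the nonstandard affine paving of $(\mathbb P^{k-1})^n$ constructed in [PR], in which $X_{n,k}$ is a union of cells.

The last two also use the Noetherian theorem for FI-modules [Sn, CEF] and the theorem that finite generation implies representation stability [CEF]. They give no range. The third is the simplest earlier proof known to me.

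For $m=0$, the space $X_n$ is homotopy equivalent to the flag variety. There stability goes back to Church and Farb [CF], and Bahran [Ba] obtains (c) and (e) for $n\ge2s$.

### What is new

The contribution is the proof, together with the range $n\ge N$, which Section 5 shows to be optimal. The proof removes both substantial inputs of the third argument.

* **The paving is replaced by a dimension count.** A point of $X_{n,k}$ is a $k\times n$ matrix, up to column scaling, that has full rank and no zero column. The first condition fails in codimension $n-k+1$ and the second in codimension $k$. In a fixed degree we may therefore ignore the first condition in Case 1 and the second in Case 2. What remains is a product of projective spaces or a tower of sphere bundles.
* **FI-module theory is replaced by one inequality on exponents.** This gives (c) directly. Parts (a), (b) and (d) are immediate, and (e) follows from Pieri's rule.

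The statement of Proposition 1 below is the low-degree part of the presentation in [PR]. Its proof here is independent of [PR]. It uses the standard double fibration argument of equivariant cohomology (see [EG]) and the classical Gysin computation for Stiefel bundles. Setting variables to zero in cohomology follows [CEF, PRR], and the use of Pieri's rule is standard [CF, He].

## 2. Classical facts

Let $P_n=\mathbb Q[x_1,\dots,x_n]$, **with each $x_i$ of degree 2**. Let $e_j$ be the $j$th elementary symmetric polynomial. We write $R^d$ for the degree $d$ part of a graded ring $R$.

We use the Whitney sum formula and the Gysin sequence [MS, §§12, 14], Pieri's rule [Fu], and the following two facts.

**Deleting a small subset.** *If $Z$ is a closed algebraic subset of complex codimension at least $c$ in a smooth complex variety $Y$, then $H^d(Y)\to H^d(Y\setminus Z)$ is an isomorphism for $d\le 2c-2$.*

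Indeed, $H^j(Y,Y\setminus Z)$ is the Borel–Moore homology of $Z$ in degree $2\dim Y-j$. This vanishes for $j<2c$ by dimension [Fu, Appendix B].

**Artin's basis** [Ar, §II.G]. *The monomials $x^a=x_1^{a_1}\cdots x_n^{a_n}$ with $0\le a_i\le i-1$ form a basis of $P_n$ over the polynomial ring $\mathbb Q[e_1,\dots,e_n]$.*

Consequently $P_n/(e_{j+1},\dots,e_n)$ has the $\mathbb Q$-basis
$$e_1^{b_1}\cdots e_j^{b_j}\,x^a\qquad(b_i\ge0,\quad 0\le a_i\le i-1).\tag{1}$$
In particular, for $j\ge1$, multiplication by $e_j$ is injective on this ring.

## 3. Cohomology in low degrees

**Proposition 1.** *Let $1\le k\le n$. The ring map $P_n\to H^*(X_{n,k})$ given by $x_i\mapsto c_1(\ell_i^*)$ induces isomorphisms*

* (i) $\big(P_n/(x_1^k,\dots,x_n^k)\big)^d\cong H^d(X_{n,k})$ *for $d\le2(n-k)$;*
* (ii) $\big(P_n/(e_{n-k+1},\dots,e_n)\big)^d\cong H^d(X_{n,k})$ *for $d\le2(k-1)$.*

*Proof.* (i) A non-spanning tuple lies in a hyperplane. Choosing the hyperplane and then the lines shows that the non-spanning locus has dimension at most $(k-1)+n(k-2)$; it is empty if $k=1$. So it has codimension at least $n-k+1$ in $(\mathbb P^{k-1})^n$, whose cohomology ring is $P_n/(x_1^k,\dots,x_n^k)$. Deleting it changes nothing in degrees at most $2(n-k)$.

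(ii) Let $M$ be the space of $k\times n$ matrices and $A\subset M$ the set of those with no zero column. For $0\le r\le k$, let $B_r$ be the set of $r\times n$ matrices of rank $r$, so $B_0$ is a point. Put $U=A\cap B_k$. The torus $T=(\mathbb C^*)^n$ acts on these spaces by scaling columns, and diagonally on their products. The maps
$$A\to A/T=(\mathbb P^{k-1})^n,\qquad U\to U/T=X_{n,k}$$
are principal $T$-bundles.

Every quotient $W/T$ below is a bundle with smooth fibre over one of these two bases, so it is a smooth variety. It carries line bundles $L_i=(W\times\mathbb C)/T$, where $t\in T$ acts on $\mathbb C$ by $t_i$. The classes $x_i=c_1(L_i)$ are compatible with all $T$-equivariant maps. On $A/T$ and $U/T$ we have $L_i=\ell_i^*$.

Put $Y_r=(A\times B_r)/T$ and consider
$$X_{n,k}=U/T\ \longleftarrow\ (M\times U)/T\ \supset\ (A\times U)/T\ \subset\ (A\times B_k)/T=Y_k.$$
The arrow is a vector bundle. Each inclusion deletes the locus where some column of a $k\times n$ matrix vanishes, which has codimension at least $k$. So all three maps are isomorphisms on cohomology in degrees at most $2k-2$. It remains to show, by induction on $r\le k$, that
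$$H^*(Y_r)=P_n/(e_{n-r+1},\dots,e_n)\quad\text{in degrees at most }2k-2.\tag{2}$$

For $r=0$ this holds because $Y_0=(\mathbb P^{k-1})^n$ and the relations $x_i^k$ have degree $2k$.

Assume (2) for some $r<k$, and put $j=n-r\ge1$. Over $Y_r$ consider the bundle
$$E=L_1\oplus\dots\oplus L_n=(A\times B_r\times\mathbb C^n)/T,$$
whose fibre is the choice of one more row. The $r$ rows already chosen are everywhere independent sections of $E$. They span a trivial subbundle $F$, and $Y_{r+1}=E\setminus F$. Thus $Y_{r+1}$ is fibre homotopy equivalent to the sphere bundle of $E/F$.

The bundle $E/F$ has rank $j$ and total Chern class $\prod_i(1+x_i)$, so its Euler class is $e_j$. The Gysin sequence reads
$$H^{d-2j}(Y_r)\xrightarrow{e_j}H^d(Y_r)\to H^d(Y_{r+1})\to H^{d+1-2j}(Y_r)\xrightarrow{e_j}H^{d+1}(Y_r).$$
For $d\le2k-2$ the last map is injective. Indeed, if $d$ is even, its source is zero by (2). If $d$ is odd, then $d+1\le2k-2$, so it is multiplication by $e_j$ on $P_n/(e_{j+1},\dots,e_n)$, which is injective by (1). Hence $H^d(Y_{r+1})$ is the cokernel of the first map. This is (2) for $r+1$. ∎

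## 4. Proof of the theorem

Put
$$R_n=P_n/(x_1^k,\dots,x_n^k)\ \text{ in Case 1},\qquad R_n=P_n/(e_{m+1},\dots,e_n)\ \text{ in Case 2}.$$
Let $n\ge N$; in particular $s\le n-1$. By Proposition 1, $H^d(X_n)=R_n^d$, with $S_n$ permuting the variables. The space $V_n$ is its dual.

For $1\le i\le n+1$, define
$$\rho_i:R_{n+1}\to R_n,\qquad p\mapsto p(x_1,\dots,x_{i-1},0,x_i,\dots,x_n).$$
This is well defined: it sends each $x_j^k$ to another such power or to zero, and it sends $e_j$ to $e_j$, where $e_{n+1}=0$ in $P_n$.

Under $\sigma_n$, the line bundles $\ell_1,\dots,\ell_n$ pull back to themselves and $\ell_{n+1}$ pulls back to a trivial bundle. Hence, in degree $d$, the map $\rho_{n+1}$ is dual to $f_n$. Likewise $\rho_i$ is dual to $f_n$ followed by the permutation that moves the last line to position $i$.

**Parts (a), (b), (d).** Part (a) holds because $\rho_{n+1}$ is surjective. Part (b) holds because $\sigma_n$ is equivariant. The dual of $f_{n+1}f_n$ sets $x_{n+1}=x_{n+2}=0$. This is unaffected by first exchanging these two variables, which proves (d).

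**Part (c).** A class that annihilates all translates of $f_n(V_n)$ is killed by every $\rho_i$. So let $0\ne p\in R_{n+1}^d$. We must find $i$ with $\rho_i(p)\neq0$.

Expand $p$ in the basis
$$x^a\ \ (a_j<k)\ \text{ in Case 1},\qquad e_1^{b_1}\cdots e_m^{b_m}x^a\ \ (a_j\le j-1)\ \text{ in Case 2}.$$
Every term that occurs has $a_1+\dots+a_{n+1}\le s\le n-1$, so some entry of $a$ is zero. Let $i$ be the **largest** index such that $a_i=0$ in some term of $p$.

The map $\rho_i$ kills the terms with $a_i>0$. On the other terms it deletes the entry $a_i=0$ from $a$ and leaves $b$ unchanged. It suffices to check that the results belong to the corresponding basis of $R_n$. They are then distinct basis elements and cannot cancel.

In Case 1 this is clear. In Case 2, only the entries $a_j$ with $j>i$ move. Such an entry moves to position $j-1$, so we need $a_j\le j-2$. By the choice of $i$, the $n+1-i$ entries $a_{i+1},\dots,a_{n+1}$ are all positive. Therefore
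$$a_j\le s-(n-i)\le i-1\le j-2.$$
This proves (c).

**Part (e).** Representations of $S_n$ are self-dual, so we may work with $R_n^d$. Let $n\ge\max(N,d)$.

A monomial of degree at most $d$ involves $r\le d/2$ variables. Its orbit spans the representation $\operatorname{Ind}_{S_r\times S_{n-r}}^{S_n}(W\boxtimes\mathrm{triv})$, where the $S_r$-representation $W$ depends only on the multiset of nonzero exponents.

Let $\nu$ be a partition of $r$. Pieri's rule says that $S^{\mu[n]}$ occurs in $\operatorname{Ind}_{S_r\times S_{n-r}}^{S_n}(S^\nu\boxtimes\mathrm{triv})$ once if
$$n-|\mu|\ge\nu_1\ge\mu_1\ge\nu_2\ge\mu_2\ge\cdots,$$
and otherwise does not occur. Only the first inequality involves $n$. It follows from the others, since they give $|\mu|\le r$ and hence $n-|\mu|\ge 2r-r\ge\nu_1$.

Summing over orbits, the multiplicities in $P_n^t$ are independent of $n$ for every $t\le d$. Summing only over orbits with all exponents less than $k$ proves (e) in Case 1.

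In Case 2, we obtain $R_n$ from $P_n$ by dividing successively by $e_n,e_{n-1},\dots,e_{m+1}$. Each is invariant and, by (1), is a nonzerodivisor at its stage. So in the representation ring of $S_n$,
$$\sum_t[R_n^t]\,q^t=\prod_{j=m+1}^n(1-q^{2j})\cdot\sum_t[P_n^t]\,q^t.$$
The coefficients of $\prod_{j=m+1}^n(1-q^{2j})$ up to $q^d$ are independent of $n\ge d$. Thus $[R_n^d]$ is a fixed integer combination of the $[P_n^t]$ with $t\le d$, and (e) follows. ∎

**Remark.** The proof of (a)–(d) works unchanged with coefficients in any field.

## 5. The range is optimal

This section is not needed for the theorem.

**Proposition 2.** *Let $d=2s>0$, and assume $k\ge2$ in Case 1. Then (c) fails for $n=N-1$.*

*Proof.* Put $n=N-1$. It suffices to find a nonzero $p\in H^d(X_N)=R_N^d$ all of whose $S_N$-translates pull back to zero under $\sigma_n$.

In Case 1, take the invariant class $p=e_s$. It is nonzero because $k\ge2$ and $s\le N$. On $X_{n,k}$, the kernel $K$ of the bundle surjection $\ell_1\oplus\dots\oplus\ell_n\to\mathbb C^k$ has rank $n-k=s-1$, and $c(K^*)=\prod_i(1+x_i)$. So $\sigma_n^*p=c_s(K^*)=0$.

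In Case 2, take $p=x_N^s$. It belongs to the basis (1) because $s\le N-1$. Here $X_n=X_{n,s}\subset(\mathbb P^{s-1})^n$, so every translate $x_i^s$ pulls back to zero. ∎
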